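\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}

\title{Composite Ramsey Theorems for Arbitrary Bracketings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Bowen's composition theorem for Ramsey families so that both arguments of a composition can be composite. As an application, for any bracketing of $n$ variables, every finite coloring of $\N$ admits $a_1,\dots,a_n$ for which all $2^{n-1}$ ways of inserting $+$ and $\cdot$ give the same color. Over $\Q$ we find $x_1,\dots,x_n$ for which any prescribed finite list of expressions $x_i\mu+Q$ is monochromatic, where $\mu$ is a Laurent monomial and $Q$ is a polynomial without constant term, both in $x_{i+1},\dots,x_n$. In contrast, $\{x+y,x+2y,xy,xy^2\}$ is not Ramsey over $\N$. These results answer the three questions posed by Bowen.
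\end{abstract}

\section{Introduction}

This paper is about configurations of sums and products that are unavoidable in the following sense.

\begin{definition}
A family $\cB$ of subsets of $\N=\{1,2,\dots\}$ is \textbf{Ramsey} if every finite coloring of $\N$ is constant on some member of $\cB$.
\end{definition}

There are two classical sources of examples. A \textbf{linear family} is a Ramsey family $\cL$ of nonempty finite sets such that $xS\in\cL$ whenever $x\in\N$ and $S\in\cL$. Examples are the family $\binom{\N}{m}$ of $m$-element sets, and the solution sets of a system $E\mathbf u=0$, where $E$ is an integer matrix satisfying Rado's columns condition \cite{rado}. We call such an $E$ a \textbf{Rado matrix}. It also determines a \textbf{geometric family}, consisting of the sets $\{b_1,\dots,b_q\}\subseteq\N\setminus\{1\}$ with $\prod_j b_j^{E_{ij}}=1$ for all $i$.

Much less is known when the two operations are mixed. Moreira \cite{moreira} proved that $\{x,x+y,xy\}$ is Ramsey, and Bowen \cite{bowen} turned this into a way of composing families. For a finite set $P\subset t\Q[t]$, write
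\[
A\star_P B=\{a,\ ab,\ a+p(b): a\in A,\ b\in B,\ p\in P\}.
\]
Bowen's theorem gives monochromatic sets $A_1\star_P(A_2\star_P(\cdots\star_P(A_k\star_P B)\cdots))$, where $A_1$ is infinite, the other $A_i$ have any prescribed finite size, and $B$ comes from a linear or geometric family. The left argument of each composition is a set with no further structure.

Two major advances have followed. A proof of Hindman's finite sums and products conjecture over $\N$ has been announced by OpenAI \cite{openai}, and Zhang and Zhuge \cite{zz} have found monochromatic sets $(A+B)\cup AB$ with both $A$ and $B$ infinite. Both results concern pure sums and pure products, and neither reaches nested expressions such as $(a+b)(c+d)$ and $ab+cd$.

Our main theorem allows composite sets on both sides. Chains of compositions are always evaluated from left to right.

\begin{theorem}\label{thm:main}
Let $\mathbb T^*$ be the smallest collection of families of subsets of $\N$ with the following two properties.
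\begin{enumerate}
\item All linear families and all geometric families belong to $\mathbb T^*$.
\item If $\cB\in\mathbb T^*$, $\cL$ is a linear family, $n\in\N$ and $P\subset t\Q[t]$ is finite, then $\mathbb T^*$ contains the family of all subsets of $\N$ of the form
\[
S\star_P B_1\star_P\cdots\star_P B_n,\qquad S\in\cL,\quad B_1,\dots,B_n\in\cB.
\]
\end{enumerate}
For any $\cB,\cL,n,P$ as in (2) and any finite coloring of $\N$, there are $S\in\cL$, $B_1,\dots,B_n\in\cB$ and an infinite $X\subseteq\N$ such that
\[
(XS)\star_P B_1\star_P\cdots\star_P B_n
\]
is a monochromatic subset of $\N$. In particular, every family in $\mathbb T^*$ is Ramsey.
\end{theorem}

The main theorem of \cite{bowen} is the case in which one always takes $n=1$ and $\cL=\binom{\N}{m}$. No $B_i$ can be made infinite in this generality. Indeed, the coloring $u\mapsto\lfloor 2\log_2u\rfloor \bmod 3$ separates $a+b$ from $a+2b$ whenever $b\ge a$.

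Our first application concerns bracketings. Given a bracketing $T$ of $a_1\circ_1a_2\circ_2\cdots\circ_{n-1}a_n$, let $T(A_1,\dots,A_n)$ be the set of its values over all $a_i\in A_i$ and all $\circ_i\in\{+,\cdot\}$.

\begin{corollary}\label{cor:brackets}
Let $T$ be any bracketing of $n$ variables, let $m\in\N$ and let $1\le i\le n$. In every finite coloring of $\N$ there are sets $A_1,\dots,A_n$, with $A_i$ infinite and the others of size $m$, such that $T(A_1,\dots,A_n)$ is monochromatic.
\end{corollary}

This answers the last question of \cite[Section 5]{bowen}. The smallest case left open there was $\{(a\circ_1b)\circ_2(c\circ_3d)\}$.

To deduce the corollary, take $P=\{t\}$ and $\cB_0=\cL=\binom{\N}{m}$, and let $\cB_{h+1}$ be obtained from $\cB_h$ by rule (2). Every bracketing of at most $n$ variables has the form $(\cdots((a_1\circ T_1)\circ T_2)\cdots)\circ T_q$, where $0\le q<n$ and the $T_j$ are bracketings of fewer variables. If each $B_j$ with $j\le q$ contains a pattern of shape $T_j$, then $A_1\star_PB_1\star_P\cdots\star_PB_n$ contains a pattern of the whole shape. By induction, every member of $\cB_h$ contains patterns, built from $m$-element sets, of all shapes with at most $\min(h+1,n)$ variables. Theorem \ref{thm:main} with $\cB=\cB_n$ now gives the case $i=1$. Since both operations are commutative, we can move any variable to the leftmost position without changing the set of values.

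Next we ask for the variables and the intermediate expressions to have the same color as well, and for this we color the rationals. Bowen and Sabok \cite{bs} found monochromatic sets $\{x,y,x+y,xy\}$ in $\Q$, and Alweiss \cite{alweissQ} obtained all finite sums and products of $n$ numbers. Hunter \cite{hunter} extended this to sums of products of disjoint sets of variables. Xiao \cite{xiao} combined polynomial shifts $x+p(y)$ with a single product $xy^a$ or quotient $x/y^a$. All of these patterns are instances of the following theorem.

\begin{theorem}\label{thm:Q}
Let $n,d\in\N$. For $1\le i\le n$, let $\cQ_i\subset\Q[t_{i+1},\dots,t_n]$ be a finite set of polynomials with zero constant term. For every finite coloring of $\Q_{>0}$ there are distinct $x_1,\dots,x_n\in\Q_{>0}$ such that the numbers
\[
x_i\,x_{i+1}^{e_{i+1}}\cdots x_n^{e_n}+Q(x_{i+1},\dots,x_n),\qquad 1\le i\le n,\quad e_j\in\Z\cap[-d,d],\quad Q\in\cQ_i\cup\{0\},
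\]
are all positive and of the same color.
\end{theorem}

An expression $a_1\circ(a_2\circ(\cdots\circ a_q))$ equals $a_q$ times a monomial in the other variables, plus a polynomial in the other variables with zero constant term. Applying Theorem \ref{thm:Q} with $nm$ variables, and dividing them into consecutive groups $A_n,\dots,A_1$ in this order, gives the following.

\begin{corollary}\label{cor:nested}
For every finite coloring of $\Q_{>0}$ and all $m,n\in\N$ there are $m$-element sets $A_1,\dots,A_n$ such that
\[
\{a_{i_1}\circ_1(a_{i_2}\circ_2(\cdots\circ_{q-1}a_{i_q})\cdots):\ q\ge1,\ i_1<\dots<i_q,\ a_i\in A_i,\ \circ_j\in\{+,\cdot\}\}
\]
is monochromatic.
\end{corollary}

For $n=3$ this contains all sums and products of three numbers $a,b,c$ together with $a+bc$ and $a(b+c)$. It answers the first question of \cite[Section 5]{bowen}, for any number of terms.

Bowen's remaining question, from the introduction of \cite{bowen}, asks for an arithmetic and a geometric progression with the same start, step and color. Here the answer depends on what is being colored.

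\begin{theorem}\label{thm:progressions}
For every $k$, each finite coloring of $\Q_{>0}$ has a monochromatic set of the form $\{y\}\cup\{x+iy,\ xy^i:0\le i\le k\}$. However, there is a $9$-coloring of $\N$ with no monochromatic set $\{x+y,\ x+2y,\ xy,\ xy^2\}$. Thus $\{x+iy,\ xy^i:0\le i\le k\}$ is Ramsey over $\N$ exactly when $k\le1$.
\end{theorem}

Like the argument of \cite{bowen}, our proof of Theorem \ref{thm:main} uses the polynomial van der Waerden theorem at a sequence of levels, and passes to a polynomial ring at each step of an induction (see also \cite{alweissP}). The difference is in the order of the choices. We prepare finite lists of candidates from the first level to the last, and then select from them from the last level to the first, much as in Shelah's proof of the Hales--Jewett theorem \cite{shelah}. This lets an addition survive all later multiplications. The finite unions theorem then takes the place of color focusing.

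The proof of Theorem \ref{thm:Q} is built on the shifting and scaling method of Alweiss \cite{alweissQ}, whose auxiliary conditions already control terms such as $(a+b)c$. We observe that if the monomials are treated in order of degree, then no relation is needed between a monomial and the polynomial added to it. This leaves room to finish with the Hales--Jewett theorem, which produces the higher powers.

One would most like to have all bracketings and all subexpressions in one color at the same time. We do not prove this; see Section \ref{sec:open}.

\section{Notation and technical background}

We write $[n]=\{1,\dots,n\}$. Arithmetic operations on sets are taken elementwise. For nonempty $\beta,\gamma\subseteq[L]$, we write $\beta<\gamma$ if $\max\beta<\min\gamma$. Given elements $g_1,\dots,g_L$ of a ring, we put $g_\beta=\prod_{l\in\beta}g_l$, with $g_\emptyset=1$.

\subsection{Three classical theorems}

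We use compactness in the following form. If every $s$-coloring of a set is constant on a member of some family of finite subsets, then the same holds for a finite subfamily.

\begin{theorem}[Polynomial van der Waerden \cite{bl}]\label{thm:pvdw}
Let $J$ be an abelian group and let $s\in\N$. Fix finitely many maps $q:\N\to J$ of the form $q(k)=kv_1+k^2v_2+\dots+k^jv_j$, with $v_i\in J$. There are a finite $W\subseteq J$ and $k_0\in\N$ such that, for every $s$-coloring of $J$, there are $w\in W$ and $k\in[k_0]$ for which all the elements $w+q(k)$ have the color of $w$.
\end{theorem}

For $J=\Z^\ell$ this is the multidimensional theorem of Bergelson and Leibman together with compactness. The general case follows by mapping some $\Z^\ell$ onto the subgroup generated by the coefficients.

\begin{theorem}[Finite unions \cite{hindman,grs}]\label{thm:fu}
For all $r,n$ there is an $L$ such that, for every $r$-coloring of the subsets of $[L]$, there are nonempty sets $\beta_0<\beta_1<\dots<\beta_n$ all of whose nonempty unions have the same color.
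\end{theorem}

\begin{theorem}[Multidimensional Hales--Jewett \cite{hj,grs}]\label{thm:hj}
For all $r,L$ and every finite alphabet $\Sigma$ there is an $N$ with the following property. For every $r$-coloring of $\Sigma^N$ there are a word $u$ and disjoint nonempty sets $\gamma_1,\dots,\gamma_L\subseteq[N]$ such that the words which are constant on each $\gamma_l$, and agree with $u$ elsewhere, all have the same color.
\end{theorem}

\subsection{Ramsey families in integral domains}\label{subs:families}

Our induction changes the ambient ring, so we need versions of the families in $\mathbb T^*$ over other rings. Let $R\supseteq\Z$ be an integral domain with fraction field $K$. Let $I$ be a nonzero ideal of $R$, put $I^*=I\setminus\{0\}$, and let $P\subset tK[t]$ be finite.

\begin{definition}
We define \textbf{types} $\tau$ and families $\cB_\tau(I,P)$ recursively.
\begin{itemize}
\item A linear family $\cL$ is a type. Its family consists of the sets $xS$ with $x\in I^*$ and $S\in\cL$.
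\item A Rado matrix $E$ is a type. Its family consists of the sets $\{b_1,\dots,b_q\}\subseteq I^*$ with $\prod_jb_j^{E_{ij}}=1$ for all $i$.
\item If $\cL$ is a linear family, $n\in\N$ and $\sigma$ is a type, then $(\cL,n,\sigma)$ is a type. Its family consists of the subsets of $I^*$ of the form $(xS)\star_PB_1\star_P\cdots\star_PB_n$, with $x\in I^*$, $S\in\cL$ and $B_i\in\cB_\sigma(I,P)$.
\end{itemize}
\end{definition}

\begin{observation}\label{obs}
Let $\tau$ be a type and let $P,P'\subset tK[t]$ be finite.
\begin{enumerate}
\item If $P\subseteq P'$, then each member of $\cB_\tau(I,P')$ contains a member of $\cB_\tau(I,P)$.
\item Suppose that $\tau$ is not a matrix, $m\in R\setminus\{0\}$ and $P'\supseteq P\cup m^{-1}P$. If $G\in\cB_\tau(I,P')$, then $mG$ contains a member of $\cB_\tau(I,P)$.
\item If $\tau$ is a matrix, then $\cB_\tau(I,P)$ does not depend on $P$, and the product set of any two of its members contains a member.
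\item Let $D$ be an indeterminate and let $H\in\cB_\tau(DK[D],P)$, where the ambient ring is $K[D]$. There is a finite set $C\subset DK[D]\setminus\{0\}$ such that $H(e)\in\cB_\tau(I,P)$ for every $e\in K$ with $C(e)\subseteq I^*$.
\end{enumerate}
\end{observation}

\begin{proof}
Part (1) is an immediate induction. Part (2) is clear for a linear type. For $G=(xS)\star_{P'}B_1\star_{P'}\cdots\star_{P'}B_n$, use (1) to choose $B_i'\subseteq B_i$ in $\cB_\sigma(I,P)$. Since $mu+p(b)=m(u+p(b)/m)$, we have $(mU)\star_PB_i'\subseteq m(U\star_{P'}B_i)$ for every set $U$. Hence $mG$ contains $(mxS)\star_PB_1'\star_P\cdots\star_PB_n'$.

For (3), multiply the two solutions coordinatewise. For (4), let $C$ consist of the elements of $H$, the element $x$ if there is one, and, recursively, the elements of the corresponding sets for $B_1,\dots,B_n$. Evaluation at $e$ is a homomorphism of $K$-algebras, so it preserves all the defining relations.
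\end{proof}

\section{Two concrete cases}

We begin with two small statements that show the order in which choices will be made. Neither is needed later.

The pattern $(a\circ_1b)\circ_2w$, where $w$ stands for $c\circ_3d$, presents an apparent circularity. To add $w$ to $ab$ without changing its color, we would like to know $b$ before choosing $w$. To add $b$ to $a$ without changing the color of $aw$, we would like to know $w$ before choosing $b$. The way out is to know in advance only a finite list of possibilities for $b$.

\begin{proposition}
For every $r$-coloring $\chi$ of $\N$ there are $a,b,w\in\N$ with $\chi(ab+w)=\chi(ab)$ and $\chi((a+b)w)=\chi(aw)$.
\end{proposition}

\begin{proof}
Color $x$ by the list of values $\chi((x+s)b)$ for $0\le s\le r$ and $b\in[r]$. By van der Waerden's theorem there is a monochromatic progression $x,x+h,\dots,x+r!h$. Put $w=r!h$. Since $(x+s)b+w=(x+w/b+s)b$, we have $\chi((x+s)b+w)=\chi((x+s)b)$ for all these $s$ and $b$. Now choose $0\le s<s'\le r$ with $\chi((x+s)w)=\chi((x+s')w)$, and take $a=x+s$ and $b=s'-s$.
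\end{proof}

Over $\Q$ we can also fix a product first and recover one of its factors by division. The term of larger degree is treated first.

\begin{proposition}
For every $r$-coloring $\chi$ of $\Q_{>0}$ there are $x,y$ with $\chi(xy+y)=\chi(xy)$ and $\chi(x+y)=\chi(x)$.
\end{proposition}

\begin{proof}
Color $u\in\N$ by $(\chi(ku))_{k\in[r]}$. The polynomial van der Waerden theorem gives $u,h\in\N$ such that the numbers $u+sh^2$ and $u+sh^2+h$, for $0\le s\le r$, all have the same color. Choose $0\le s<s'\le r$ with $\chi(u/h+sh)=\chi(u/h+s'h)$. Put $k=s'-s$, $x=u/h+sh$ and $y=kh$. Then $\chi(x+y)=\chi(x)$, while $xy=k(u+sh^2)$ and $xy+y=k(u+sh^2+h)$.
\end{proof}

\section{The general case over $\N$}

We prove the following ring-theoretic form of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:ring}
Let $\tau$ be a type and let $R,K,I,P$ be as in Subsection \ref{subs:families}. Every finite coloring of $I^*$ has a monochromatic member of $\cB_\tau(I,P)$.

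Moreover, if $\tau=(\cL,n,\sigma)$, then there are $S\in\cL$, $B_1,\dots,B_n\in\cB_\sigma(I,P)$ and an infinite $X\subseteq I^*$ such that $(XS)\star_PB_1\star_P\cdots\star_PB_n$ is a monochromatic subset of $I^*$.
\end{proposition}

\begin{proof}
We use induction on $\tau$, for all $R,I,P$ at once. Let $\chi$ be the coloring. If $\tau$ is a linear family or a matrix, fix $x\in I^*$ and apply the Ramsey property in $\N$ to the coloring $k\mapsto\chi(kx)$ or $k\mapsto\chi(x^k)$, respectively.

Now let $\tau=(\cL,n,\sigma)$. Extend $\chi$ to $K$ by giving $K\setminus I^*$ one new color, and let $r$ be the total number of colors. A single level of the construction is provided by the next claim, in which $M^{-1}P=\{p/m:p\in P,\ m\in M\}$.

\begin{claim}\label{claim:level}
Let $\Phi$ be a finite set of maps $u\mapsto au+b$ with $a,b\in K$ and $a\neq0$. Let $M\subseteq R\setminus\{0\}$ be finite and let $s\in\N$. There are a finite family $\cG\subseteq\cB_\sigma(I,M^{-1}P)$ and a finite set $W\subseteq I$ with the following property. For every $s$-coloring $\xi$ of $K$ and every $x\in I$, there are $G\in\cG$ and $w\in W$ such that each $u=\phi(x+w)$ with $\phi\in\Phi$ satisfies
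\begin{enumerate}
\item[(a)] $\xi(u+p(mg))=\xi(u)$ for all $p\in P$, $m\in M$ and $g\in G$;
\item[(b)] $\xi(ug)=\xi(ug')$ for all $g,g'\in G$.
\end{enumerate}
\end{claim}

We first finish the proof assuming the claim.

\medskip\noindent\textbf{Preparing the levels.}
Take $L$ from Theorem \ref{thm:fu} for $r$ and $n$. By compactness, choose $N$ such that every $r^{2^L}$-coloring of $[N]$ has a monochromatic member of $\cL$. Put
\[
M_0=\{1\},\qquad V_0=\{0\},\qquad \Psi_0=\{u\mapsto ku:k\in[N]\}.
\]
For $l=1,\dots,L$ in turn, apply Claim \ref{claim:level} with $M=M_{l-1}$, with $s=r^{2^{L-l}}$, and with $\Phi$ equal to
\[
\Phi_{l-1}=\{u\mapsto\psi(u+v):\psi\in\Psi_{l-1},\ v\in V_{l-1}\}.
\]
Call the results $\cG_l$ and $W_l$, and let $F_l$ be the union of the members of $\cG_l$. Then define
\begin{gather*}
M_l=M_{l-1}\cup M_{l-1}F_l,\qquad V_l=V_{l-1}+W_l,\\
\Psi_l=\{\psi,\ g\psi,\ \psi+p(mg):\psi\in\Psi_{l-1},\ g\in F_l,\ m\in M_{l-1},\ p\in P\}.
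\end{gather*}
All these sets are finite, and all the maps are affine with nonzero slope.

\medskip\noindent\textbf{Selecting in reverse order.}
Fix any $x\in I$ and put $x_L=x$. For $l=L,L-1,\dots,1$, suppose that $x_l$ and $g_{l+1},\dots,g_L$ have been chosen. Apply the property of $(\cG_l,W_l)$ to the point $x_l$ and the $r^{2^{L-l}}$-coloring
\[
\xi_l(u)=\bigl(\chi(ug_\lambda)\bigr)_{\lambda\subseteq\{l+1,\dots,L\}}.
\]
This gives $G_l\in\cG_l$ and $w_l\in W_l$. Pick any $g_l\in G_l$ and put $x_{l-1}=x_l+w_l$.

Call $u_0,\dots,u_L$ a \textbf{run} if $u_0=kx_0$ for some $k\in[N]$, and each $u_l$ is obtained by one of the three rules
\[
u_l=u_{l-1},\qquad u_l=u_{l-1}+p(mg),\qquad u_l=u_{l-1}g,
\]
where $g\in G_l$, $m\in M_{l-1}$ and $p\in P$. Let $\lambda$ be the set of levels at which the third rule is used. We claim that
\begin{equation}\label{eq:run}
\chi(u_L)=\chi(u_0g_\lambda).
\end{equation}

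Indeed, $u_{l-1}=\psi(x_0)$ for some $\psi\in\Psi_{l-1}$, and $x_0=x_l+w_l+(w_{l-1}+\dots+w_1)$. Hence $u_{l-1}=\phi(x_l+w_l)$ for some $\phi\in\Phi_{l-1}$. By (a) and (b), $\xi_l(u_l)$ equals $\xi_l(u_{l-1})$ if $l\notin\lambda$, and equals $\xi_l(u_{l-1}g_l)$ if $l\in\lambda$. Reading off the coordinate $\lambda\setminus[l]$ gives, in both cases,
\[
\chi(u_l\,g_{\lambda\setminus[l]})=\chi(u_{l-1}\,g_{\lambda\setminus[l-1]}).
\]
These $L$ equalities together give \eqref{eq:run}.

\medskip\noindent\textbf{Assembling the configuration.}
By the choice of $N$, there is an $S\in\cL$ contained in $[N]$ such that the list $(\chi(kx_0g_\lambda))_{\lambda\subseteq[L]}$ is the same for all $k\in S$. This list is an $r$-coloring of the subsets of $[L]$. Let $\beta_0<\dots<\beta_n$ be given for it by Theorem \ref{thm:fu}, and put $y=x_0g_{\beta_0}$.

For each $i\in[n]$, the product set $\prod_{l\in\beta_i}G_l$ contains a member $B_i$ of $\cB_\sigma(I,P)$. If $\sigma$ is a matrix, this follows from Observation \ref{obs}(3). Otherwise put $j=\max\beta_i$ and $m=g_{\beta_i\setminus\{j\}}$. Both $1$ and $m$ lie in $M_{j-1}$, so Observation \ref{obs}(2) gives such a $B_i$ inside $mG_j$.

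For $b\in B_i$, multiplication by $b$ amounts to using the third rule at each level in $\beta_i$. Addition of $p(b)$ amounts to using the second rule at level $\max\beta_i$, and the first rule at the other levels in $\beta_i$. As the blocks are ordered, every element of
\begin{equation}\label{eq:config}
(yS)\star_PB_1\star_P\cdots\star_PB_n
\end{equation}
is the last term of a run with $k\in S$ whose set $\lambda$ is a union of blocks containing $\beta_0$. By \eqref{eq:run}, the set \eqref{eq:config} is monochromatic. If $x_0\ne0$, then $yS\subseteq I^*$, so its color is not the new one and all of \eqref{eq:config} lies in $I^*$.

Finally, $x_0-x$ belongs to the finite set $V_L$, so $x_0\neq0$ for all but finitely many $x\in I$. There are only finitely many possibilities for $x_0-x$, $S$, $g_{\beta_0}$, $B_1,\dots,B_n$ and the color. Since $I$ is infinite, infinitely many $x$ give the same data. The corresponding values of $y$ are distinct, and we let $X$ consist of the nonzero ones.

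\begin{proof}[Proof of Claim \ref{claim:level}]
Apply the induction hypothesis for $\sigma$ to the ideal $DK[D]$ of the ring $K[D]$. By compactness there is a finite family $\mathcal H\subseteq\cB_\sigma(DK[D],M^{-1}P)$, with union $F$, such that every $s^{|\Phi|}$-coloring of $F$ is constant on a member of $\mathcal H$. Let $C$ be the union of the sets given by Observation \ref{obs}(4) for the members of $\mathcal H$. Let $C'$ be the set of polynomials $p(mf(D))/a$, where $p\in P$, $m\in M$, $f\in F$, and $a$ is the slope of a map in $\Phi$.

The set $C\cup C'$ is a finite subset of $DK[D]$. Multiplying an element of $I^*$ by a common denominator, we find $e\in I^*$ whose product with every coefficient of every $q\in C\cup C'$ lies in $I$. Each map $k\mapsto q(ke)$ is then a polynomial with coefficients in $I$ and zero constant term. The polynomials in $C$ have finitely many roots. After replacing $e$ by a large integer multiple, we may therefore assume that $C(ke)\subseteq I^*$ for all $k\in\N$.

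Apply Theorem \ref{thm:pvdw} to the group $I$ and the maps $k\mapsto q(ke)$ for $q\in C'$, with $s^{|\Phi|}$ colors. This gives $W$ and $k_0$. Put
\[
\cG=\{H(ke):H\in\mathcal H,\ k\in[k_0]\}\subseteq\cB_\sigma(I,M^{-1}P).
\]
Given $\xi$ and $x$, color $v\in I$ by $(\xi(\phi(x+v)))_{\phi\in\Phi}$, and take the resulting $w\in W$ and $k\in[k_0]$. If $\phi$ has slope $a$, then
\[
\phi(x+w)+p(mf(ke))=\phi\bigl(x+w+p(mf(ke))/a\bigr).
\]
Hence (a) holds for every $g\in F(ke)$. Now color $f\in F$ by $(\xi(\phi(x+w)f(ke)))_{\phi\in\Phi}$, and take a monochromatic $H\in\mathcal H$. Then $G=H(ke)$ satisfies (b) as well.
\end{proof}

This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\sigma$ be the type that records how $\cB$ was built. Let $P'\subset t\Q[t]$ be a finite set with $P'=-P'$ that contains $P$ and all the polynomials used in building $\cB$. Given a coloring $\chi$ of $\N$, color each nonzero integer $u$ by its sign together with $\chi(|u|)$. Apply Proposition \ref{prop:ring} with $R=\Z$, $I=2\Z$ and the set $P'$, to obtain a monochromatic set $(XS)\star_{P'}B_1\star_{P'}\cdots\star_{P'}B_n$.

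Replacing $X$ by $-X$ negates this set, so we may assume that it consists of positive numbers. It contains $XS$ and each $XSB_i$, so $X$ and all the $B_i$ are positive. The same reasoning applies recursively inside each $B_i$, and the elements of any geometric configuration that occurs are even and so exceed $1$. Discarding the extra polynomials, we see that each $B_i$ contains a member of $\cB$.
\end{proof}

\section{The general case over $\Q$}

The proof of Theorem \ref{thm:Q} has an additive half and a multiplicative half. Laurent monomials always have coefficient $1$, and degree means total degree. Thus $\mu(kz)=k^{\deg\mu}\mu(z)$ for a scalar $k$ and a vector $z$.

\subsection{Removing the added polynomial}

Fix variables $t=(t_1,\dots,t_\ell)$. Let $\Lambda=\Q[t_1^{\pm1},\dots,t_\ell^{\pm1}]$, and let $\Lambda_+$ be the $\Q$-span of the Laurent monomials of positive degree.

\begin{lemma}\label{lem:hold}
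Let $r\in\N$, let $\cM$ be a finite set of Laurent monomials, and let $\cQ\subset\Lambda_+$ be finite. There is a finite set $\cT\subset\N\times\Q_{>0}\times\Lambda$ with the following property. For every $r$-coloring $\chi$ of $\Q$, every $x\in\Q$ and every $z\in\Q_{>0}^\ell$, there is a triple $(k,\theta,w)\in\cT$ such that $x'=\theta(x+w(z))$ and $z'=kz$ satisfy
\begin{equation}\label{eq:hold}
\chi\bigl(x'\mu(z')+Q(z')\bigr)=\chi\bigl(x'\mu(z')\bigr)\qquad\text{for all }\mu\in\cM,\ Q\in\cQ.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|\cM|$, and prove in addition that
\begin{equation}\label{eq:inv}
w\nu\in\Lambda_+\quad\text{whenever $(k,\theta,w)\in\cT$ and $\deg\nu\ge\deg\mu$ for all $\mu\in\cM$,}
\end{equation}
where $\nu$ ranges over Laurent monomials. For $\cM=\emptyset$ take $\cT=\{(1,1,0)\}$.

Otherwise let $\mu\in\cM$ have the largest degree, say $e$, and let $\cT_0$ be the set obtained for $\cM\setminus\{\mu\}$. For $\pi=(k,\theta,w)\in\cT_0$ and $Q\in\cQ\cup\{0\}$, put
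\[
\rho_\pi=\theta k^e,\qquad f_{\pi,Q}(t)=w(t)\mu(t)+Q(kt)/\rho_\pi.
\]
By \eqref{eq:inv} for $\cT_0$, we have $f_{\pi,Q}\in\Lambda_+$. Splitting it into homogeneous parts shows that $h\mapsto f_{\pi,Q}(ht)$ is a polynomial map into $\Lambda_+$ with zero constant term. Apply Theorem \ref{thm:pvdw} to these maps, with $r^{|\cT_0|}$ colors, to obtain a finite $V\subset\Lambda_+$ and a bound $h_0$. Define
\[
\cT=\Bigl\{\bigl(kh,\ \theta h^{-e},\ v(t)/\mu(t)+h^ew(ht)\bigr):(k,\theta,w)\in\cT_0,\ v\in V,\ h\in[h_0]\Bigr\}.
\]
This set satisfies \eqref{eq:inv}, because $v\nu/\mu\in\Lambda_+$ whenever $\deg\nu\ge e$.

Now let $\chi,x,z$ be given. Color $f\in\Lambda_+$ by the list
\[
\bigl(\chi(\rho_\pi(x\mu(z)+f(z)))\bigr)_{\pi\in\cT_0},
\]
and take the resulting $v\in V$ and $h\in[h_0]$. Put
\[
\tilde z=hz,\qquad \tilde x=h^{-e}\bigl(x+v(z)/\mu(z)\bigr),
\]
so that $\tilde x\mu(\tilde z)=x\mu(z)+v(z)$. The induction hypothesis, applied to $\chi,\tilde x,\tilde z$, gives $\pi=(k,\theta,w)\in\cT_0$ such that $x'=\theta(\tilde x+w(\tilde z))$ and $z'=k\tilde z$ satisfy \eqref{eq:hold} for all monomials in $\cM\setminus\{\mu\}$. For $\mu$ itself we have
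\[
x'\mu(z')+Q(z')=\rho_\pi\bigl(x\mu(z)+v(z)+f_{\pi,Q}(hz)\bigr).
\]
By the choice of $v$ and $h$, the color of this number is the same for all $Q\in\cQ\cup\{0\}$. Finally, $z'=khz$ and $x'=\theta h^{-e}(x+v(z)/\mu(z)+h^ew(hz))$, so $(x',z')$ comes from a triple in $\cT$.
\end{proof}

Since $\cT$ does not depend on $z$, we can iterate the lemma.

\begin{proposition}\label{prop:additive}
For $l\in[L]$, let $\cM_l$ be a finite set of Laurent monomials and let $\mathcal R_l$ be a finite set of rational polynomials with zero constant term, all in the variables $t_{l+1},\dots,t_L$. For every finite coloring $\chi$ of $\Q$ there is a $z\in\Q_{>0}^L$ such that
\[
\chi\bigl(z_l\mu(z)+Q(z)\bigr)=\chi\bigl(z_l\mu(z)\bigr)\qquad\text{for all }l\in[L],\ \mu\in\cM_l,\ Q\in\mathcal R_l.
\]
\end{proposition}

\begin{proof}
We use induction on $L$. For $L=1$ we have $\mathcal R_1\subseteq\{0\}$ and there is nothing to prove. For $L>1$, take $\cT$ from Lemma \ref{lem:hold} for $\cM_1$ and $\mathcal R_1$, in the variables $t_2,\dots,t_L$. Let $Z$ be the finite set of numbers $k^{1+\deg\mu}$, where $k$ is the first entry of a triple in $\cT$ and $\mu\in\cM_2\cup\dots\cup\cM_L$.

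Apply the induction hypothesis to the coloring $u\mapsto(\chi(\rho u))_{\rho\in Z}$ and the sets $\cM_2,\dots,\cM_L$, replacing each $\mathcal R_l$ by the set of all polynomials $Q(kt)/\rho$ with $Q\in\mathcal R_l$, $\rho\in Z$ and $k$ as above. This gives $y=(y_2,\dots,y_L)$. For $\rho=k^{1+\deg\mu}$ we have
\[
(ky_l)\mu(ky)+Q(ky)=\rho\bigl(y_l\mu(y)+Q(ky)/\rho\bigr).
\]
So for each of these $k$, the vector $ky$ satisfies all the required conditions with $l\ge2$.

Choose $x$ so large that $x+w(y)>0$ for all $(k,\theta,w)\in\cT$. Lemma \ref{lem:hold} gives a triple for which $z=(\theta(x+w(y)),ky_2,\dots,ky_L)$ also satisfies the conditions with $l=1$.
\end{proof}

\subsection{Matching the monomials}

Call a sequence $v_1,\dots,v_n$ of nonzero vectors in $\Z_{\ge0}^L$ an \textbf{echelon} if the first nonzero entry of each $v_i$ equals $1$, and the position of this entry strictly increases with $i$. For a fixed $d$, its $i$th \textbf{row} is the set
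\[
\Bigl\{v_i+\sum_{j>i}e_jv_j:e_j\in\Z\cap[-d,d]\Bigr\}.
\]
The following is a variant of Deuber's theorem \cite{deuber}. We give the standard Hales--Jewett argument in order to keep track of the leading entries.

\begin{lemma}\label{lem:echelon}
For all $r,n,d$ there are $L$ and a finite set $\mathcal E$ of echelons of length $n$ in $\Z^L$ such that, for every $r$-coloring of $\Z^L$, the union of the rows of some member of $\mathcal E$ is monochromatic.
\end{lemma}

\begin{proof}
It suffices to make each row monochromatic separately. Indeed, an echelon of length $rn$ with this property has $n$ rows of one color, and we can keep just the corresponding vectors.

We prove this weaker statement by induction on $n$. For $n=1$ take $L=1$ and $v_1=(1)$. Suppose that $L$ and $\mathcal E$ work for $n$. Choose $b\in\N$ such that the box $\Omega=(\Z\cap[-b,b])^L$ contains $\sum_je_jv_j$ whenever $(v_1,\dots,v_n)\in\mathcal E$ and all $|e_j|\le d$. Take $N$ from Theorem \ref{thm:hj} for $r$, $L$ and $\Sigma=\{0,\dots,2b\}$.

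Given an $r$-coloring $\xi$ of $\Z^{1+N}$, apply that theorem to $\{1\}\times\Sigma^N$. Number the resulting sets $\gamma_1,\dots,\gamma_L\subseteq\{2,\dots,N+1\}$ in increasing order of their least elements, and put $\iota(u)=\sum_lu_l\mathbf 1_{\gamma_l}$ for $u\in\Z^L$. Let $v_0$ be the point of the monochromatic subspace that equals $b$ on every $\gamma_l$. Then $v_0+\iota(\Omega)$ is monochromatic.

Choose $(v_1,\dots,v_n)\in\mathcal E$ whose rows are monochromatic for $\xi\circ\iota$. If the first nonzero entry of $u$ is in position $l$, then the first nonzero entry of $\iota(u)$ has the same value and is in position $\min\gamma_l$. Hence $v_0,\iota(v_1),\dots,\iota(v_n)$ is an echelon of length $n+1$, and each of its rows is monochromatic. Only finitely many echelons can arise in this way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q}]
We may assume that $t_j\in\cQ_i$ for all $j>i$, and that the coloring $\chi$ records the parity of the $2$-adic valuation. Extend $\chi$ to $\Q$ by giving the nonpositive numbers one new color, and let $r$ be the number of colors. Take $L$ and $\mathcal E$ from Lemma \ref{lem:echelon}. For $v\in\Z^L$ write $t^v=\prod_lt_l^{v(l)}$.

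Let $(v_1,\dots,v_n)\in\mathcal E$, and let $l$ be the position of the leading entry of $v_i$. For every $v$ in the $i$th row, $t^v=t_l\mu$ for a Laurent monomial $\mu$ in $t_{l+1},\dots,t_L$. For every $Q\in\cQ_i$, the expression $Q(t^{v_{i+1}},\dots,t^{v_n})$ is a polynomial in $t_{l+1},\dots,t_L$ with zero constant term. Let $\cM_l$ and $\mathcal R_l$ be the finite sets of all monomials and polynomials that arise in this way, and take $z$ from Proposition \ref{prop:additive}.

Now choose $(v_1,\dots,v_n)\in\mathcal E$ such that the union of its rows is monochromatic for the coloring $v\mapsto\chi(z^v)$, and put $x_i=z^{v_i}$. All the numbers $x_i\prod_{j>i}x_j^{e_j}$ have the same color. By the choice of $z$, adding $Q(x_{i+1},\dots,x_n)$ with $Q\in\cQ_i$ does not change this color. It is the color of a positive number, so all the numbers in the theorem are positive. Finally, for $i<j$ the numbers $x_i$ and $x_i+x_j$ have the same color, whereas $x_i$ and $2x_i$ do not. Hence $x_i\ne x_j$.
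\end{proof}

\subsection{Progressions}

\begin{proof}[Proof of Theorem \ref{thm:progressions}]
The first assertion is Theorem \ref{thm:Q} with $n=2$.

For the second, let $v$ be the $2$-adic valuation. Give all odd numbers one color, and give an even number $u$ the color
\[
\bigl(v(u)\bmod2,\ \lfloor\log_{4/3}v(u)\rfloor\bmod4\bigr).
\]
Let $x,y\in\N$, and put $a=v(x)$ and $b=v(y)$. There are three cases.
\begin{itemize}
\item If $b=0$, then exactly one of $x+y$ and $xy$ is odd.
\item If $1\le b\le a-2$, then $v(x+y)=b$ and $v(x+2y)=b+1$ have different parities.
\item If $b\ge1$ and $a\le b+1$, then $b\le a+b\le3b$, so
\[
\frac{v(xy^2)}{v(xy)}=1+\frac b{a+b}\in\Bigl[\frac43,\,2\Bigr].
\]
Since $\log_{4/3}2<3$, the integers $\lfloor\log_{4/3}v(xy^2)\rfloor$ and $\lfloor\log_{4/3}v(xy)\rfloor$ differ by $1$, $2$ or $3$.
\end{itemize}
In each case two of the four numbers have different colors. This rules out $k\ge2$ over $\N$, and the case $k=1$ is Moreira's theorem.
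\end{proof}

\section{Open problems}\label{sec:open}

Corollary \ref{cor:brackets} treats one bracketing at a time, and Theorem \ref{thm:Q} requires the first variable to be multiplied by a monomial. The natural goal beyond both is the following strengthening of Hindman's finite sums and products conjecture.

\begin{question}
Does every finite coloring of $\N$ admit $x_1,\dots,x_n$ such that all expressions formed with $+$ and $\cdot$, using each $x_i$ at most once, have the same color?
\end{question}

We cannot answer this even over $\Q$. For $n=3$ there are seventeen such expressions. Theorem \ref{thm:Q} puts sixteen of them in one color class, the exception being $x_1(x_2+x_3)$.

The coloring in Theorem \ref{thm:progressions} makes essential use of the term $x+2y$.

\begin{question}
Is $\{x,\ x+y,\ xy,\ xy^2\}$ Ramsey over $\N$?
\end{question}

Lastly, the obstruction to infinite sets $B_i$ in Theorem \ref{thm:main} does not apply when $P=\{t\}$. The case $n=2$ of the following question is the theorem of Zhang and Zhuge \cite{zz}.

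\begin{question}
Can all the sets $A_1,\dots,A_n$ in Corollary \ref{cor:brackets} be taken infinite?
\end{question}

\end{document}
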